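\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eq}{\leftrightarrow}
\newcommand{\fin}{\hfill$\triangle$}

\title{Combining fragments of classical logic:\\ Why two valuations are enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caleiro, Marcelino and Marcos determined when the fibring of two disjoint fragments of classical logic equals the classical fragment over the joint signature. Their argument uses Post's lattice and a completeness theorem for products of infinite non-deterministic matrices. We give a short proof, for arbitrary signatures, that needs neither. Testing three kinds of inference against pairs of two-valued valuations yields the identity $f(0,0)=f(0,1)*f(1,0)$, where $*$ is conjunction or bi-implication, and the classification follows from this identity. The only outside result used is the compactness of classical propositional logic.
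\end{abstract}

\section{Introduction}

\noindent
Rules that describe a connective completely in isolation may cease to do so when other connectives join the language. Pooling complete Hilbert calculi for classical conjunction and classical disjunction, for example, does not deliver distributivity. What it delivers is the \emph{fibring} of the two logics, the least logic containing both. The missing inferences have to be supplied by interaction principles, which mention connectives from both sides. Such principles are common in Rautenberg's axiomatizations of the two-valued logics~\cite{Rau}, and one would like to know exactly when they can be dispensed with.

Caleiro, Marcelino and Marcos answered this question for disjoint fragments, first when the fragments are jointly functionally complete~\cite{CMM17} and then in general~\cite[Thm.~4.1]{CMM}. There are just three situations in which nothing is missing. Either one side has only constantly true connectives, or both sides have only conjunctions and constant connectives, or one side has only iterated bi-implications while the other has, apart from constantly true connectives, a single $0$-place falsum.

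The proof in~\cite{CMM} has several layers. It starts from the completeness theorem of~\cite{MC17} for strict products of saturated non-deterministic matrices. With uncountable matrices of this kind it separates infinitely many formulas, thereby showing that most fibrings are not locally tabular. The fibrings with falsum that remain are settled through a list of eleven connectives and two infinite families, extracted from Post's lattice~\cite{Post}, and through transfer results for translations. The semantics of fibring has since been extended to shared connectives in~\cite{CM}, where particular classical combinations reappear as examples, but we know of no other proof of the classification.

The proof given here does without these layers, thanks to two observations. First, there is no need to separate infinitely many formulas: it is enough to replace one formula by an equivalent one, and two valuations can detect the failure of that step. Second, an extra variable, assumed as a premise, can play the part of the constant~$1$. With that constant at hand, the whole question reduces to one about \emph{binary} truth functions, where it is settled by a single identity.

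Section~\ref{sec:prel} sets up the notation and three elementary lemmas. Section~\ref{sec:fib} treats the three good situations and the two obstructions. The theorem is assembled in Section~\ref{sec:main}, which also records what is owed to earlier work, and Section~\ref{sec:end} comments on the scope of the method.

\section{Preliminaries}\label{sec:prel}

\subsection{Syntax and logics}

A \emph{signature} $\Sigma$ is a set of connectives, each with a finite arity, possibly~$0$. We write $L_\Sigma$ for the set of formulas built with $\Sigma$ from a fixed infinite set of variables. A \emph{logic} over $\Sigma$ is a Tarskian consequence relation on $L_\Sigma$ that is invariant under substitutions. A \emph{theory} is a set of formulas that contains all its consequences.

\subsection{Boolean connectives}

Every $k$-place connective $c$ comes with a truth function $\tilde c:\{0,1\}^k\to\{0,1\}$. Signatures may be infinite, and different connectives may have the same truth function. A map $v:L_\Sigma\to\{0,1\}$ \emph{satisfies} the formulas it sends to~$1$ and \emph{falsifies} the others. It \emph{respects} $c$ if
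\[
v(c(\varphi_1,\dots,\varphi_k))=\tilde c(v(\varphi_1),\dots,v(\varphi_k))
\quad\text{for all }\varphi_1,\dots,\varphi_k,
\]
and it is a \emph{classical valuation} if it respects all of~$\Sigma$. In the \emph{classical fragment} $\cB_\Sigma$, a formula follows from $\Gamma$ when every classical valuation satisfying $\Gamma$ satisfies it.

The operations $\wedge$ and $\eq$ on $\{0,1\}$ are both associative and commutative, with unit~$1$. For $*\in\{\wedge,\eq\}$ we may therefore form finite products $\prod^*$, the empty product being~$1$. Call $c$ a \emph{$*$-product} if there is $K\subseteq\{1,\dots,k\}$ such that
\[
\tilde c(x_1,\dots,x_k)=\prod\nolimits^*_{i\in K}x_i .
\]
Following~\cite{CMM}, we call $c$ \emph{top-like} if $\tilde c$ is constantly~$1$, \emph{bottom-like} if $\tilde c$ is constantly~$0$, and \emph{very significant} if it is neither bottom-like nor a $\wedge$-product. The symbol $\bot$ always denotes a $0$-place bottom-like connective.

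A formula $t(r,p,q)\in L_\Sigma$, with variables among those shown, has a ternary truth function~$\tilde t$. We say that $t$ \emph{represents} the binary function $f(x,y)=\tilde t(1,x,y)$, and we let $\cF_\Sigma$ be the set of functions so represented. This set contains $1$, $x$ and $y$, and with $f,g,g'$ it contains $f(g(x,y),g'(x,y))$. For $*\in\{\wedge,\eq\}$, we say that $\Sigma$ obeys the \emph{$*$-law} if
\[
f(0,0)=f(0,1)*f(1,0)\quad\text{for every }f\in\cF_\Sigma .
\]

\begin{lemma}\label{lem:law}
If $\Sigma$ obeys the $\wedge$-law, then none of its connectives is very significant. If $\Sigma$ obeys the $\eq$-law, then all its connectives are $\eq$-products.
\end{lemma}

\begin{proof}
Assume the $*$-law and let $c\in\Sigma$ be $k$-place. For $I\subseteq\{1,\dots,k\}$, let $e(I)$ be the value of $\tilde c$ on the tuple whose zeros are exactly at the places in~$I$. Given disjoint $I$ and $J$, put $x$ at the places in $I$, $y$ at the places in $J$, and $1$ elsewhere. The resulting function is in $\cF_\Sigma$, so $e(I\cup J)=e(I)*e(J)$. By induction, $e(I)=e(\varnothing)*\prod^*_{i\in I}e(\{i\})$. With $K=\{i:e(\{i\})=0\}$, this says that
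\[
\tilde c(x_1,\dots,x_k)=e(\varnothing)*\prod\nolimits^*_{i\in K}x_i .
\]
If $e(\varnothing)=1$, then $c$ is a $*$-product. If $e(\varnothing)=0$, then the equality $e(\varnothing)=e(\varnothing)*e(\varnothing)$ forces $*$ to be $\wedge$, and $c$ is bottom-like.
\end{proof}

\subsection{Fibring}

From now on $\Sigma_1$ and $\Sigma_2$ are disjoint signatures, and $L=L_{\Sigma_1\cup\Sigma_2}$. The \emph{fibring} $\cB_{\Sigma_1}\bullet\cB_{\Sigma_2}$ is the least logic over $\Sigma_1\cup\Sigma_2$ containing $\cB_{\Sigma_1}$ and $\cB_{\Sigma_2}$. We write $\vdash$ for its consequence relation and $\vDash$ for that of $\cB_{\Sigma_1\cup\Sigma_2}$. The fibring is \emph{classical} if the two coincide.

By minimality, $\vdash$ is contained in $\vDash$. So, to prove that the fibring is classical, it suffices to find, for each $\vdash$-theory $T$ and each $\varphi\notin T$, a classical valuation that satisfies $T$ and falsifies~$\varphi$. The next lemma goes part of the way. An \emph{$i$-valuation} is a map $L\to\{0,1\}$ that respects the connectives of~$\Sigma_i$.

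\begin{lemma}\label{lem:half}
If $T$ is a $\vdash$-theory and $\varphi\notin T$, then some $1$-valuation satisfies $T$ and falsifies~$\varphi$. Moreover, every map $L\to\{0,1\}$ that satisfies $T$ respects all top-like connectives.
\end{lemma}

\begin{proof}
Regard the variables, and the formulas whose main connective is in $\Sigma_2$, as atoms. Each formula of $L$ is uniquely built from atoms by connectives of $\Sigma_1$, so the $1$-valuations correspond to arbitrary assignments of truth values to atoms. Suppose that every $1$-valuation satisfying $T$ satisfies~$\varphi$. By compactness, the same holds for a finite $T_0\subseteq T$. Replacing the finitely many atoms involved by distinct variables shows that the inference from $T_0$ to $\varphi$ is a substitution instance of one valid in $\cB_{\Sigma_1}$. Hence $\varphi\in T$, a contradiction.

For the second claim, a formula with a top-like main connective is an instance of a theorem of $\cB_{\Sigma_1}$ or $\cB_{\Sigma_2}$, and so lies in~$T$.
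\end{proof}

\subsection{Pairs of valuations}

A \emph{pair valuation} is a map $h=(v,w):L\to\{00,01,10,11\}$ such that $v$ and $w$ are $1$-valuations and their pointwise conjunction $v\wedge w$ is a $2$-valuation. It \emph{satisfies} the formulas it sends to~$11$.

\begin{lemma}\label{lem:pair}
\leavevmode
\begin{itemize}
\item[\textbf{(a)}] If $\Gamma\vdash\varphi$, then every pair valuation that satisfies $\Gamma$ satisfies~$\varphi$.
\item[\textbf{(b)}] Let $u$ be a classical valuation. Assign $11$ to the formulas of $L_{\Sigma_2}$ satisfied by $u$, and assign to each other formula of $L_{\Sigma_2}$ any one of $00$, $01$, $10$. This assignment extends to a pair valuation.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Preservation of satisfaction by all pair valuations is a consequence relation. It is a logic, because $h\circ\sigma$ is a pair valuation whenever $h$ is one and $\sigma$ is a substitution. It contains $\cB_{\Sigma_1}$ because $v$ and $w$ respect $\Sigma_1$, and it contains $\cB_{\Sigma_2}$ because $v\wedge w$ respects~$\Sigma_2$. Hence it contains~$\vdash$.

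(b) Define $h=(v,w)$ by recursion on the formulas $c(\varphi_1,\dots,\varphi_k)$ outside $L_{\Sigma_2}$. If $c\in\Sigma_1$, apply $\tilde c$ in each coordinate. If $c\in\Sigma_2$, give both coordinates the value $\tilde c((v\wedge w)(\varphi_1),\dots,(v\wedge w)(\varphi_k))$. The required equations hold at these formulas by construction. They also hold on $L_{\Sigma_2}$, where $v\wedge w=u$ and no connective of $\Sigma_1$ occurs.
\end{proof}

We let binary truth functions act on pairs coordinatewise. Thus, if $t\in L_{\Sigma_1}$ represents $f$, and $h$ is a pair valuation with $h(r)=11$, then
\begin{equation}\label{eq:eval}
h(t(r,\alpha,\beta))=f(h(\alpha),h(\beta))\quad\text{for all }\alpha,\beta\in L .
\end{equation}

\section{Fibring two classical fragments}\label{sec:fib}

\subsection{When one side is top-like}

\begin{proposition}\label{prop:top}
If all connectives of $\Sigma_2$ are top-like, then the fibring is classical.
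\end{proposition}

\begin{proof}
The $1$-valuation supplied by Lemma~\ref{lem:half} also respects $\Sigma_2$, so it is classical.
\end{proof}

\subsection{When there are only conjunctions and constants}

\begin{proposition}\label{prop:conj}
If no connective of $\Sigma_1\cup\Sigma_2$ is very significant, then the fibring is classical.
\end{proposition}

\begin{proof}
Let $T$ be a $\vdash$-theory and $\varphi\notin T$. If $c$ is a $\wedge$-product with index set $K$, then $c(p_1,\dots,p_k)$ is interderivable with $\{p_i:i\in K\}$ in the fragment to which $c$ belongs. So $c(\psi_1,\dots,\psi_k)\in T$ exactly when $\psi_i\in T$ for all $i\in K$. If $c$ is bottom-like, then $c(\psi_1,\dots,\psi_k)\vdash\varphi$, so $c(\psi_1,\dots,\psi_k)\notin T$. The characteristic function of $T$ is therefore a classical valuation, and it falsifies~$\varphi$.
\end{proof}

\subsection{Replacing equivalent formulas}

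We come to the first obstruction. Call two formulas \emph{twins} if they are distinct, classically equivalent, and not tautologies. Twins are hard to avoid.

\begin{lemma}\label{lem:twins}
If $L_{\Sigma_2}$ contains no twins, then $\Sigma_2$ has at most one connective that is not top-like, and any such connective is $0$-place.
\end{lemma}

\begin{proof}
Suppose that $c\in\Sigma_2$ is not top-like and has arity $k\geq1$. Put $\theta(\psi)=c(\psi,p_2,\dots,p_k)$. Every map $\{0,1\}\to\{0,1\}$ equals its own third iterate, so $\theta(p_1)$ and $\theta(\theta(\theta(p_1)))$ are twins. Two distinct $0$-place connectives that are not top-like are also twins.
\end{proof}

\begin{proposition}\label{prop:twins}
If the fibring is classical and $L_{\Sigma_2}$ contains twins, then $\Sigma_1$ obeys the $\wedge$-law.
\end{proposition}

\begin{proof}
Let $\alpha,\beta\in L_{\Sigma_2}$ be twins, and let $r,q$ be distinct variables occurring in neither. Some classical valuation satisfies $r$ and falsifies $\alpha$, $\beta$ and~$q$. By Lemma~\ref{lem:pair}(b), for any $a,b,d\in\{00,01,10\}$ there is a pair valuation sending $r,\alpha,\beta,q$ to $11,a,b,d$, respectively.

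Let $t\in L_{\Sigma_1}$ represent~$f$. Since the fibring is classical,
\begin{equation}\label{eq:replace}
t(r,\alpha,q)\dashv\vdash t(r,\beta,q).
\end{equation}
By Lemma~\ref{lem:pair}(a) and~\eqref{eq:eval}, $f(a,d)=11$ if and only if $f(b,d)=11$. The same goes for the second argument, since $f(y,x)$ also lies in $\cF_{\Sigma_1}$. Consequently
\[
f(00,00)=11\iff f(01,00)=11\iff f(01,10)=11 .
\]
The first condition says that $f(0,0)=1$, and the last that $f(0,1)=f(1,0)=1$.
\end{proof}

\begin{example}[Disjunction and conjunction]
Let $\Sigma_1=\{\vee\}$ and $\Sigma_2=\{\wedge\}$, so that $p$ and $p\wedge p$ are twins. The values $h(p)=01$, $h(p\wedge p)=00$ and $h(q)=10$ show that $p\vee q\nvdash(p\wedge p)\vee q$.\fin
\end{example}

\subsection{Adding a bottom}

A lone $\bot$ produces no twins, and this leaves room for one more classical combination.

\begin{proposition}\label{prop:equiv}
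If all connectives of $\Sigma_1$ are $\eq$-products, and $\bot\in\Sigma_2$ is the only connective of $\Sigma_2$ that is not top-like, then the fibring is classical.
\end{proposition}

\begin{proof}
Let $T$ be a $\vdash$-theory and $\varphi\notin T$. As $\bot\vdash\varphi$, also $\bot\notin T$. Lemma~\ref{lem:half} gives $1$-valuations $v$ and $w$ that satisfy $T$, with $v(\varphi)=0$ and $w(\bot)=0$. The pointwise combination $v\eq w$ satisfies $T$ too. It respects every $\eq$-product that $v$ and $w$ respect, by associativity and commutativity, so it is a $1$-valuation.

One of these three maps falsifies both $\varphi$ and $\bot$: take $v$ if $v(\bot)=0$, take $w$ if $w(\varphi)=0$, and take $v\eq w$ otherwise. That map respects $\Sigma_1$ and $\bot$, and by Lemma~\ref{lem:half} it respects the top-like connectives. So it is classical.
\end{proof}

The second obstruction shows that $\bot$ leaves room for nothing else.

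\begin{proposition}\label{prop:bot}
If the fibring is classical and $\bot\in\Sigma_2$, then $\Sigma_1$ obeys the $\wedge$-law or the $\eq$-law.
\end{proposition}

\begin{proof}
Write $\cF$ for $\cF_{\Sigma_1}$. By Lemma~\ref{lem:pair}(b) there is a pair valuation with $h(r)=11$, $h(\bot)=01$ and $h(q)=10$. If some $t\in L_{\Sigma_1}$ represented $\neg x$ or $x\vee y$, then, the fibring being classical, we would have respectively
\begin{equation}\label{eq:bot}
r\vdash t(r,\bot,q)\qquad\text{or}\qquad r,\ t(r,\bot,q)\vdash q .
\end{equation}
By~\eqref{eq:eval}, $h(t(r,\bot,q))$ is $10$ in the first case and $11$ in the second. Both cases contradict Lemma~\ref{lem:pair}(a). So $\cF$ contains neither $\neg x$ nor $x\vee y$. As $(x\to y)\to y=x\vee y$, it contains neither $x\to y$ nor $y\to x$.

If $f\in\cF$ and $f(1,1)=0$, then $f$ is constantly~$0$, since otherwise one of $f(x,x)$, $f(x,1)$, $f(1,x)$ would be $\neg x$. There are eight binary functions with $f(1,1)=1$, and three of them have just been excluded. Hence
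\[
\cF\subseteq\{0,\ 1,\ x,\ y,\ x\wedge y,\ x\eq y\}.
\]
The first five functions satisfy $f(0,0)=f(0,1)\wedge f(1,0)$, so the $\wedge$-law holds unless $\cF$ contains $x\eq y$. In that case $\cF$ contains neither $0$ nor $x\wedge y$, because $x\eq0$ is $\neg x$ and $x\eq(x\wedge y)$ is $x\to y$. The four remaining functions satisfy $f(0,0)=(f(0,1)\eq f(1,0))$.
\end{proof}

\begin{example}[Coimplication and bottom]
Let $\Sigma_2=\{\bot\}$, and let $\Sigma_1$ consist of a connective $c$ with $\tilde c(x,y)=\neg x\wedge y$. Negation is not definable from $c$, but $c(p,r)$ represents it. The proof above gives $r\nvdash c(\bot,r)$, although $r\vDash c(\bot,r)$.\fin
\end{example}

\section{Assembling the pieces}\label{sec:main}

\subsection{The characterization}

\begin{theorem}[Caleiro, Marcelino and Marcos]\label{thm:main}
Let $\Sigma_1$ and $\Sigma_2$ be disjoint signatures of Boolean connectives. Then $\cB_{\Sigma_1}\bullet\cB_{\Sigma_2}=\cB_{\Sigma_1\cup\Sigma_2}$ if and only if at least one of the following holds:
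\begin{itemize}
\item[\textbf{(a)}] for some $i\in\{1,2\}$, all connectives of $\Sigma_i$ are top-like;
\item[\textbf{(b)}] no connective of $\Sigma_1\cup\Sigma_2$ is very significant;
\item[\textbf{(c)}] for some $i,j$ with $\{i,j\}=\{1,2\}$, all connectives of $\Sigma_i$ are $\eq$-products, and $\Sigma_j$ consists of one $0$-place bottom $\bot$ and any number of top-like connectives.
\end{itemize}
\end{theorem}

\begin{proof}
Fibring is symmetric in its components, so each condition is sufficient by Prop.~\ref{prop:top}, Prop.~\ref{prop:conj} and Prop.~\ref{prop:equiv}.

Suppose now that the fibring is classical and that (a) and (b) fail. By symmetry, we may assume that $\Sigma_1$ has a very significant connective. Then $\Sigma_1$ violates the $\wedge$-law (Lemma~\ref{lem:law}), so $L_{\Sigma_2}$ contains no twins (Prop.~\ref{prop:twins}). Since (a) fails, Lemma~\ref{lem:twins} shows that exactly one connective of $\Sigma_2$ is not top-like, and that it is a $0$-place bottom. By Prop.~\ref{prop:bot}, $\Sigma_1$ obeys the $\eq$-law, and Lemma~\ref{lem:law} gives~(c).
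\end{proof}

\begin{remark}
In~\cite[Thm.~4.1]{CMM} the conditions are phrased through the clone $\cC_2^\Sigma$ of truth functions of positive arity definable from~$\Sigma$. The clone $\cC_2^{\wedge\top\bot}$ consists of the $\wedge$-products and the constantly false functions, and $\cC_2^{\eq}$ consists of the $\eq$-products. So (b) and (c) are exactly the conditions given there.

Condition (a) appears there as $\cC_2^{\Sigma_i}\subseteq\cC_2^\top$, with $\cC_2^\top$ standing for the top-like connectives~\cite[Rem.~2.5]{CMM}. We have spelled out this intended meaning because a clone also contains the projections, and these cannot be admitted as primitive connectives in~(a). Indeed, let $\Sigma_1=\{\neg\}$ and $\Sigma_2=\{c\}$ with $\tilde c(x)=x$. The values $h(p)=00$ and $h(c(p))=01$ give $\neg p\nvdash\neg c(p)$, so this fibring is not classical, in agreement with~\cite[Prop.~3.5]{CMM}.\fin
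\end{remark}

The criterion of~\cite{CMM17} for recovering full classical logic follows at once.

\begin{corollary}
Let $\Sigma_1$ and $\Sigma_2$ be disjoint, with $\Sigma_1\cup\Sigma_2$ functionally complete. The fibring is classical if and only if one of the two signatures has only top-like connectives.
\end{corollary}

\begin{proof}
Under (b) every definable function is monotone, and under (c) every definable function is affine over the two-element field. Functional completeness thus leaves only~(a).
\end{proof}

\subsection{Taking stock}

Several ingredients above come from earlier work. Pair valuations are, up to isomorphism, the valuations of a four-valued non-deterministic matrix in the sense of Avron and Lev~\cite{AL}. This matrix is the strict product~\cite{MC17} of the square of the Boolean matrix for $\Sigma_1$ with the Boolean matrix for~$\Sigma_2$. It is used in~\cite[Prop.~3.18]{CMM} for $\Sigma_2=\{\bot\}$, and the inferences in~\eqref{eq:bot} are two of the five counterexamples found there, with the premise $r$ added. Nesting a connective to obtain distinct formulas is a device of~\cite[Lemma~2.4]{CMM}. The atoms of Lemma~\ref{lem:half} are the variables and monoliths of that paper, and Prop.~\ref{prop:top} and Prop.~\ref{prop:conj} are its arguments for the two easy cases, with the matrices removed. Combining valuations pointwise by $\wedge$ or $\eq$ is a familiar technique (see~\cite{Hum}), and meets of valuations are central to~\cite{CM}. Finally, the Boolean dichotomy behind Prop.~\ref{prop:bot} can be read off Post's lattice~\cite{Post}; we derived it by the customary means of identifying variables and substituting a constant.

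The simplification lies in three places. The replacement test~\eqref{eq:replace} takes over from the failure of local tabularity, so that four values suffice for every signature and only their soundness is needed. The $*$-law brings both obstructions down to binary functions, which removes Post's lattice and the translations. And the choice among $v$, $w$ and $v\eq w$ proves case~(c) without first finding a characteristic matrix for the fibring.

\section{What remains}\label{sec:end}

\noindent
The proof shows that whenever the fibring is not classical, one of the classically valid inferences in~\eqref{eq:replace} or~\eqref{eq:bot} is refuted by a pair valuation, possibly after exchanging the two signatures. It does not describe the weaker logic that results. The further results of~\cite{CMM} on characteristic matrices and finite-valuedness address that different question, and are not reproved here. The disjointness of the signatures was used in Lemma~\ref{lem:pair}(b), where false formulas of $L_{\Sigma_2}$ receive their values independently of each other. A shared connective would restrict this freedom, and it would be interesting to know whether a bounded number of valuations still detects every need for interaction in that setting.

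\end{document}
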